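# An elementary proof that the number of isotopy classes of real plane curves of degree $d$ grows like $\exp(d^2)$

Claude

*Autonomous unpublished manuscript*

## Introduction

The first part of Hilbert's 16th problem asks how the components of a nonsingular real plane curve of a given degree $d$ can be arranged. Let $I_d$ be the number of isotopy classes in $P^2_{\mathbf R}$ realized by the real point sets of such curves. This number is known only for $d\le 7$, but Orevkov and Kharlamov [5] found its order of growth: $\log I_d\asymp d^2$.

Their upper bound is a short consequence of Harnack's inequality, and they later improved its constant in [4]. The substance of the theorem is the lower bound. In [5] it is obtained by building families of curves inductively, starting from sextics. At every step four curves are glued together by Viro's patchworking theorem [6]. I know of no other proof in the literature.

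This note gives a proof without gluing. We write down one explicit curve whose solitary points form a square grid, and we perturb it once. By Lagrange interpolation, each solitary point can be turned into an oval or erased, independently of the others. This already gives enough isotopy classes. Apart from interpolation and the existence of the discriminant, the lower bound uses only the implicit function theorem.

Several ingredients are borrowed. The argument for the upper bound is that of [5]. The fourfold branching of the ovals, with the loss of a factor $4!$ at each branching, is also present in [5]. Repeated squaring of both coordinates was used by Christopher and Lloyd [2] to multiply limit cycles. Small perturbations go back to Harnack [3], and the independence of the smoothings of nodes goes back to Brusotti [1], whose theorem is not needed here.

**Notation.** We write $a_d\asymp b_d$ if $a_d=O(b_d)$ and $b_d=O(a_d)$. A curve of degree $d$ is given by a real form of degree $d$ in $x,y,z$. It is *nonsingular* if it has no singular points, real or imaginary, that is, if the discriminant of the form is not zero. We identify $\mathbf R^2$ with the chart $z=1$.

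The real point set of a nonsingular curve consists of *ovals* (circles bounding discs) and, when $d$ is odd, of one one-sided circle. The ovals are partially ordered by inclusion of their discs. Two curves of the same degree are isotopic if and only if these ordered sets are isomorphic.

## 1. Real plane curves

### 1.1. Curves up to isotopy

We prove the theorem of Orevkov and Kharlamov in the following explicit form.

**Proposition 1.** *For every $d\ge 6$,*
$$(5/3)^{d^2/256}\le I_d\le 2^{d^2}.$$
*In particular, $\log I_d\asymp d^2$.*

*Proof. Upper bound.* Harnack's inequality [3] says that a nonsingular curve of degree $d$ has at most $\frac12(d-1)(d-2)+1\le\frac12d^2$ real components. Record the nesting by a balanced word of parentheses, with one pair for each oval, and append closing parentheses until the length is $d^2$. The resulting word determines the isotopy class, so $I_d\le 2^{d^2}$.

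*Lower bound.* Let $k\ge0$ be the largest integer with $2^{k+3}-2\le d$. Then $d<2^{k+4}$, so $4^k>d^2/256$. Put
$$q_0(x)=x,\qquad q_{j+1}(x)=q_j(x)^2-6,\qquad h_j(x,y)=q_j(x)^2+q_j(y)^2,$$
and
$$f=(25-h_0)(25-h_1)\cdots(25-h_k)\,h_{k+1}.\tag{1}$$
The degree of $f$ is $2+4+\dots+2^{k+2}=2^{k+3}-2\le d$.

**(a) The curve $f=0$.** Let $D$ be the disc $x^2+y^2\le25$, and let $\varphi(x,y)=(x^2-6,\,y^2-6)$. A point $(u,v)\in D$ has four preimages
$$\big(\pm\sqrt{u+6},\ \pm\sqrt{v+6}\,\big),$$
one in each open quadrant. They depend smoothly on $(u,v)$, and they are interior to $D$ because $u+v+12\le22<25$. Thus $\varphi^{-1}(D)$ consists of four disjoint discs interior to $D$, each mapped diffeomorphically onto $D$.

The $j$-th iterate of $\varphi$ is $\varphi^j=(q_j(x),q_j(y))$. Hence $\{h_j\le25\}=\varphi^{-j}(D)$ consists of $4^j$ disjoint discs, which we call the discs of *rank* $j$. Each of them is mapped diffeomorphically onto $D$ by $\varphi^j$, and contains exactly four discs of rank $j+1$ in its interior. In the coordinates $(u,v)=\varphi^j(x,y)$ on such a disc, $h_j=u^2+v^2$.

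The factors in (1) therefore have pairwise disjoint zero sets in $\mathbf R^2$, and the zero set of $f$ consists of:

- the boundaries of the discs of rank $\le k$, which we call the *large ovals*, and along which the gradient of $f$ does not vanish;
- one solitary point in each disc of rank $k+1$, near which $f$ equals $u^2+v^2$ times a positive function.

So each disc of rank $k$ contains four solitary points. These points are the zeros of $h_{k+1}$, and hence they form the grid $X\times X$, where $X$ is the set of the $2^{k+1}$ real roots of $q_{k+1}$.

The leading form $x^{2^{j+1}}+y^{2^{j+1}}$ of $h_j$ is positive definite, so the homogenization of $f$ has no real zeros at infinity. Multiply it by a power of $x^2+y^2+z^2$, and also by $z$ if $d$ is odd, to get a form $F$ of degree $d$. The description above holds for $F$ too, except that for odd $d$ the line at infinity is added. The gradient of $F$ does not vanish along that line.

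**(b) Perturbation.** Let $S$ be any subset of $X\times X$. Put
$$g=\sum_{(a,b)\in X\times X}\pm\,\ell_a(x)\,\ell_b(y),\qquad\text{where}\quad \ell_a(x)=\prod_{c\in X\setminus\{a\}}\frac{x-c}{a-c},$$
taking the minus sign exactly when $(a,b)\in S$. Then $g=-1$ on $S$, $g=1$ on the rest of the grid, and $\deg g\le 2^{k+2}-2\le d$.

Homogenize $g$ to degree $d$ and move its coefficients slightly, to get a nonsingular form $G$ with the same signs on the grid. The discriminant of $F+\varepsilon G$ is a polynomial in $\varepsilon$ whose leading coefficient is the discriminant of $G$. Hence the curve
$$F+\varepsilon G=0\tag{2}$$
is nonsingular for all small $\varepsilon>0$.

Around each grid point $p$ choose a small closed round disc $U_p$ on which $F(x,y,1)$ has positive definite Hessian and $G$ does not vanish. Note that $F>0$ on $U_p\setminus\{p\}$. For small $\varepsilon>0$:

- If $p\notin S$, then $F+\varepsilon G>0$ on $U_p$.
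- If $p\in S$, then $F+\varepsilon G$ is strictly convex on $U_p$, negative at $p$ and positive on $\partial U_p$. So its zero set in $U_p$ is a single oval.
- Outside the discs $U_p$, the gradient of $F$ does not vanish on $F=0$. By compactness and the implicit function theorem, the zero set there changes only by a small isotopy.

Thus the ovals of (2) are the large ovals, slightly moved, and one small oval around each point of $S$.

**(c) Counting.** Ordered by inclusion, the large ovals form the complete quaternary rooted tree $T$ with $4^k$ leaves and $(4^k-1)/3$ other vertices. By the choice of $S$ we can place any number $m(O)\in\{0,1,2,3,4\}$ of small ovals inside each leaf $O$. This gives $5^{4^k}$ curves, one for each function $m$.

The large ovals are exactly those surrounded by at most $k$ other ovals. So an isotopy between two of our curves induces an automorphism of $T$ that carries one function $m$ to the other. An automorphism of $T$ is specified by a permutation of four branches at each vertex other than a leaf. Hence
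$$|\operatorname{Aut}T|=24^{(4^k-1)/3}<3^{4^k}.$$
Each isotopy class therefore contains fewer than $3^{4^k}$ of our curves, and
$$I_d\ge(5/3)^{4^k}\ge(5/3)^{d^2/256}.\qquad\square$$

**Example.** For $k=0$ we have $f=(25-x^2-y^2)\big((x^2-6)^2+(y^2-6)^2\big)$. This is a circle with the four solitary points $(\pm\sqrt6,\pm\sqrt6)$ inside it, and its perturbations give five classes of sextics. For $k=1$, an outer oval surrounds any unordered quadruple of these five arrangements. This gives $\binom84=70$ classes in degree $14$.

### 1.2. On the coefficient of $d^2$

The constants in Proposition 1 were chosen to keep the proof short, and better ones are known. Along the sequences of degrees that it produces, the construction of [5] gives about $1.02^{d^2}$ classes when started from the classification of sextics, and about $1.035^{d^2}$ when started from known curves of degree $8$. The upper bound in [4], which uses the Arnold inequalities, is $I_d\le C^{d^2/2+o(d^2)}$ with $C=2.91938\ldots$. None of these results is used above.

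## 2. Generalizations

Let $I(n,d)$ be the number of isotopy classes of nonsingular real hypersurfaces of degree $d$ in $P^n_{\mathbf R}$. It is pointed out in [5, §2.1] that patchworking also gives a lower bound in higher dimensions, on any toric variety. For projective spaces, the proof above applies after a change of constants.

**Proposition 2.** *If $n\ge2$ and $d\ge4n$, then*
$$\log I(n,d)\ge\Big(\frac d{8n}\Big)^n\log\big(1+2^{-n}\big).$$

*Proof.* Let $k$ be the largest integer with $n2^{k+2}\le d$, so that $2^k>d/8n$. Put $b=2^n$. Define $f$ as in (1), with $q_{j+1}=q_j^2-4n$, with $h_j=q_j(x_1)^2+\dots+q_j(x_n)^2$, and with $9n^2$ in place of $25$.

On the ball of radius $3n$ we have $u_i+4n>0$ and $\sum_i(u_i+4n)\le7n^2<9n^2$. So step (a) gives nested balls, each containing $b$ balls of the next rank, and a grid $X^n$ of solitary points. Both $f$ and the interpolating polynomial have degree at most $d$. Step (b) then places any prescribed number from $0$ to $b$ of small spheres in each of the $b^k$ balls of rank $k$.

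Each of our spheres divides $P^n_{\mathbf R}$ into a ball and a piece that is not simply connected, so isotopies preserve the nesting. The tree of large spheres has $(b!)^{(b^k-1)/(b-1)}$ automorphisms. This is less than $b^{b^k}$, because $b!\le b^{b-1}$. As in step (c),
$$I(n,d)\ge\Big(\frac{b+1}b\Big)^{b^k},\qquad\text{where}\quad b^k>\Big(\frac d{8n}\Big)^n.\qquad\square$$
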